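# Locating Delaminations from the Leading Edge of a Strain Solitary Wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the delaminations in a layered elastic bar can be recovered from a transmitted solitary wave. Earlier methods treat one delamination and rely on numerically computed curves. We work with the standard weakly-nonlinear models, namely the Korteweg–de Vries (KdV) equation for perfect bonding and Ostrovsky equations for soft bonding. We prove that the leading edge of the wave has an exponential expansion whose coefficients obey a triangular system of ordinary differential equations.

For perfect bonding, two coefficients give the length and position of a delamination in closed form, for any width of the incident soliton. Any $2N-1$ distinct widths determine $N$ delaminations. Outside a discrete set of geometries, a single soliton recorded at a single point determines the number, positions and lengths of all the delaminations. For soft bonding, one wave determines the length and position of a delamination through a monotone scalar equation if the materials are similar, and in closed form if they are distinct. No calibration curve is needed in any of these cases.

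## 1 Introduction

Solitary waves occur in fluids, optics and solids, and their stability makes them useful as probes [1, 2]. In an elastic bar, long longitudinal strain solitons obey Boussinesq-type equations, which reduce at leading order to the KdV equation.

In a perfectly bonded layered bar, a delamination lowers the dispersion coefficient and an incident soliton undergoes fission. This was predicted by Khusnutdinova and Samsonov [3], observed experimentally [4] and modelled numerically [5, 6]. With a soft bond between similar materials, the bonded sections are described instead by coupled Ostrovsky equations [7].

Tamber, Chappell, Poore and Tranter [8] estimated the length of one delamination from the loss of amplitude of the lead wave. They found that the curves for different values of the Full Width at Half Magnitude (FWHM) can be rescaled onto one curve. That curve has to be computed numerically, and for soft bonding the rescaling is fitted. Tamber, Chappell and Tranter [9] later recovered both the length and the position of one delamination in a soft bonded bar with distinct materials. They intersected computed families of phase-shift curves, using both layers or both directions of propagation, and noted that the intersection need not be unique. We know of no uniqueness theorem or exact inversion formula for these problems.

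In this paper we obtain both, by measuring the front of the wave instead of its peak. The results are exact for the leading-order models derived in [3, 7, 9]. The strongest is Theorem 2, in which one soliton determines any finite number of delaminations. This is a nonlinear effect, because in the linearised KdV model the transmitted signal depends only on the total delaminated length.

Several of our tools are classical. The weighted estimates follow Kato [10], and series in powers of an exponential appear in the work of Rosales [11] and Gasymov [12]. Recovering a union of intervals from moments is Markov's problem; see Gosse and Runborg [13]. The use of nonlinear interactions to obtain information that linear waves miss is familiar from Kurylev, Lassas and Uhlmann [14].

In Section 2 we state the models and derive the expansion of the leading edge. In Section 3 we solve the inverse problem for perfect and then for soft bonding, and discuss measurement errors. We conclude in Section 4.

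## 2 Problem set-up

We use the non-dimensional variables $\xi=x-t$ and $X=\varepsilon x$ of [8], where $\varepsilon$ is the small wave parameter. The wave is launched at $X=0$ and recorded at $X=L$, so large $\xi$ corresponds to early times at the sensor. The bar has finitely many sections, and the wave is fully transmitted at each interface [5, 7]. A delamination $(X_1,X_2)$ has length $\ell=X_2-X_1$, which is $\varepsilon D$ in the notation of [8].

### 2.1 Perfectly bonded case

The leading-order strain $T(\xi,X)$ satisfies

$$T_X-6TT_\xi+\beta(X)T_{\xi\xi\xi}=0. \tag{1}$$

Here $\beta=1$ in bonded sections and $\beta=\beta_2\in(0,1)$ in delaminated sections, where $\beta_2$ is fixed by the geometry. The incident soliton is

$$T(\xi,0)=-\frac{q^2}{2}\operatorname{sech}^2\frac{q\xi}{2},\qquad q=\frac{4\cosh^{-1}\sqrt2}{\mathrm{FWHM}}. \tag{2}$$

For $\xi>0$ it equals $-2q^2\sum_{n\ge1}(-1)^{n-1}n\,e^{-nq\xi}$.

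Rescaling $(T,\xi,X)$ to $(T/q^2,q\xi,q^3X)$ removes $q$ from the problem. The relative amplitude of the emerging lead soliton therefore depends on $D$ and FWHM only through $\varepsilon D/\mathrm{FWHM}^3$, which accounts for the collapse of the curves in [8]. It does not depend on the position of the delamination, so a different observable is needed.

### 2.2 Imperfect bonding case

Let $\chi(X)=1$ in bonded sections and $\chi(X)=0$ in delaminated sections. For similar materials, the strains $T$ and $S$ in the two layers satisfy [7]

$$\begin{aligned}
T_X-6TT_\xi+T_{\xi\xi\xi}&=\tfrac{\delta}{2}\chi w,\\
S_X+\nu S_\xi-6\alpha SS_\xi+\beta_*S_{\xi\xi\xi}&=-\tfrac{\gamma}{2}\chi w,\qquad w_\xi=T-S .
\end{aligned} \tag{3}$$

The constants $\delta,\gamma,\beta_*$ are positive, and $\nu=(c^2-1)/2\varepsilon$, where $c$ is the linear wave speed in the lower layer. Both layers receive the wave (2).

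For distinct materials the layers decouple at leading order [9], and the upper layer satisfies

$$T_X-6TT_\xi+T_{\xi\xi\xi}=\tfrac{\delta}{2}\chi w,\qquad w_\xi=T. \tag{4}$$

Here the incident pulse may be any smooth function of zero mass which decays exponentially with all its derivatives. We require that, for large $\xi$ and some $q>0$, it is a convergent series $-2q^2\sum_{n\ge1}a_n(0)e^{-nq\xi}$ with $a_1(0)\ne0$. The soliton with a pedestal used in [9] has this form, with $q$ the decay rate of the pedestal.

Each model has a solution on $[0,L]$ with $T$ and $S$ continuous in $X$ with values in every Sobolev space $H^s$, and $w$ continuous with values in $L^2$. For (1) this follows from [15], applied section by section. For (3) and (4) it is shown in the Appendix.

### 2.3 Theoretical predictions for the leading edge

Define $a_n(X)$ and $b_n(X)$ by

$$\begin{aligned}
a_n'&=q^3\Big(\beta n^3a_n+6n\sum_{j=1}^{n-1}a_ja_{n-j}\Big)-\frac{\delta\chi}{2nq}(a_n-b_n),\\
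b_n'&=q^3\Big(\beta_*n^3b_n+6\alpha n\sum_{j=1}^{n-1}b_jb_{n-j}\Big)+\nu nq\,b_n+\frac{\gamma\chi}{2nq}(a_n-b_n),
\end{aligned} \tag{5}$$

with initial values taken from the incident wave. For (3) we set $\beta=1$. For (1) and (4) we keep only the first equation, with $\delta=0$ for (1), and with $\beta=1$, $b_n=0$ for (4). The system is triangular and linear in its highest unknowns, so its solution is global.

**Lemma.** *For every $M\geq1$, uniformly in $X\in[0,L]$,*

$$T(\xi,X)=-2q^2\sum_{n=1}^Ma_n(X)e^{-nq\xi}+O\big(e^{-(M+1)q\xi}\big)\quad\text{as }\xi\to+\infty. \tag{6}$$

*In model (3) the same expansion holds for $S$, with coefficients $b_n$.*

*Proof.* We treat (3), allowing a coefficient $\beta(X)>0$ in the first equation. The other cases follow by deleting $S$.

Let $K=2M+2$, and let $\zeta(\xi)$ be smooth, equal to $0$ for $\xi\le0$ and to $1$ for $\xi\ge1$. Put

$$U^K=\zeta\sum_{n\le K}\frac{2q}{n}a_ne^{-nq\xi},\qquad W^K=\zeta\sum_{n\le K}\frac{2q}{n}b_ne^{-nq\xi}.$$

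By (5), the functions $U^K_\xi$, $W^K_\xi$ and $U^K-W^K$ satisfy the equations for $T$, $S$ and $w$ up to residuals $e_1,e_2$. These vanish for $\xi\le0$ and are $O(e^{-(K+1)q\xi})$ for $\xi\ge0$.

Set $r=T-U^K_\xi$, $\rho=S-W^K_\xi$ and $\omega=w-U^K+W^K$, so that $\omega_\xi=r-\rho$. With $H=T+U^K_\xi$ we have

$$r_X+\beta r_{\xi\xi\xi}-3(Hr)_\xi=\tfrac\delta2\chi\omega-e_1 .$$

For $\kappa>0$ take the bounded weight $\varphi=e^{2Kq\xi}/(1+\kappa e^{2Kq\xi})$. It satisfies $\varphi'>0$ and $\varphi'+|\varphi'''|\le C\varphi$, with $C$ independent of $\kappa$. Integration by parts gives

$$\frac{d}{dX}\int\varphi r^2=-3\beta\int\varphi'r_\xi^2+\int(\beta\varphi'''+3\varphi H_\xi-3\varphi'H)r^2+\delta\chi\int\varphi r\omega-2\int\varphi re_1 .$$

The identity for $\rho$ is analogous, with an extra term $\nu\int\varphi'\rho^2$. In the derivative of $I=\int\varphi\,(r^2+\frac\delta\gamma\rho^2)$, the coupling terms add up to

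$$\delta\chi\int\varphi\,\omega\omega_\xi=-\frac{\delta\chi}{2}\int\varphi'\omega^2\le0 .$$

Hence $I'\le C(I+1)$, and $I(0)\le C$, uniformly in $\kappa$. Gronwall's inequality and the limit $\kappa\to0$ show that $e^{Kq\xi}r$ is bounded in $L^2$. Therefore

$$r(\xi)^2\le2\|r\|_{L^2(\xi,\infty)}\|r_\xi\|_{L^2}\le Ce^{-Kq\xi},$$

and likewise for $\rho$. This proves (6). ∎

The coefficients $a_n(L)$ and $b_n(L)$ are thus determined by the recorded signal.

## 3 Analytical results

### 3.1 Measure of delamination length and position for perfect bonding

For model (1) we put

$$\mu=6q^3,\qquad R(X)=1+\frac{a_2}{2a_1^2}.$$

**Theorem 1.** *Let $\beta_2\in(0,1)$ be known.*

*(i) For any FWHM, the total delaminated length is*

$$\ell=\frac{L-q^{-3}\ln a_1(L)}{1-\beta_2}. \tag{7}$$

*If there is one delamination, it is $(X_2-\ell,X_2)$, where*

$$X_2=L-\frac1\mu\ln\frac{\beta_2R(L)}{(1-\beta_2)(e^{\mu\beta_2\ell}-1)}. \tag{8}$$

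*(ii) Among bars with at most $N$ delaminations, the values $a_1(L)$ and $a_2(L)$ for any $2N-1$ distinct widths determine the delaminated set.*

*Proof.* By (5),

$$a_1'=q^3\beta a_1,\qquad a_2'=q^3(8\beta a_2+12a_1^2),\qquad a_1(0)=1,\quad a_2(0)=-2.$$

Thus $\ln a_1(L)=q^3\int_0^L\beta\,dX$, which is (7). We also find

$$R'=\mu\beta R+\mu(1-\beta),\qquad R(0)=0.$$

Introduce $p(X)=\int_X^L\beta$, and let $E$ be the image of the delaminated set under $p$. Solving for $R$ gives

$$\frac{\beta_2}{1-\beta_2}R(L)=\mu\int_Ee^{\mu p}\,dp,\qquad |E|=\beta_2\ell . \tag{9}$$

For one delamination $E=(L-X_2,\,L-X_2+\beta_2\ell)$, and (8) follows.

For (ii), suppose that $E$ and $\tilde E$ give the same data, and let $f=\mathbf 1_E-\mathbf 1_{\tilde E}$. By (7) and (9), $\int fe^{\mu p}dp=0$ for $2N$ distinct values of $\mu$, one of which is $0$.

Suppose that $f\neq0$ and that $f$ has $k$ sign changes. Its total variation is at least $2k+2$ and at most $4N$, so $k\le2N-1$. Some non-trivial combination of $k+1$ of our exponentials vanishes at $k$ points separating the regions where $f$ has opposite signs. By Rolle's theorem such a combination has at most $k$ real zeros, counted with multiplicity, so it changes sign exactly at these points. Its product with $f$ has one sign and zero integral, which is a contradiction.

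Hence $E=\tilde E$. The set $E$ determines $\beta$ as a function of $p$, and $L-X=\int_0^p dp/\beta$. ∎

With one more wave, the reconstruction in (ii) is explicit. Take $\mathrm{FWHM}_m=m^{-1/3}\,\mathrm{FWHM}_1$ for $m=1,\dots,2N$, so that $\mu_m=m\mu_1$. Let $s_m$ be the corresponding left-hand side of (9). If $E$ has components $(p_j^-,p_j^+)$ and $x_j^\pm=e^{\mu_1p_j^\pm}$, then $s_m=\sum_j[(x_j^+)^m-(x_j^-)^m]$. Hence

$$\exp\sum_{m=1}^{2N}\frac{s_mz^m}{m}=\prod_j\frac{1-x_j^-z}{1-x_j^+z}+O(z^{2N+1}).$$

The product is the $[N/N]$ Padé approximant of the left-hand side, so its zeros and poles give all the end points. This last step is the classical exponential transform [13].

### 3.2 Several delaminations from a single soliton

We now use the whole expansion, and allow each delamination to have its own unknown value of $\beta$. Call a positive step function $\beta$ on $[0,L]$ *admissible* if $\beta\equiv1$, or if its first value different from $1$ is not of the form $2/[j(j+1)]$ with $j$ an integer.

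The excluded values $\frac13,\frac16,\frac1{10},\dots$ are those for which fission produces no radiation. The values $\beta_2=\frac25,\frac15,\frac5{32}$ used in [8] are all admissible.

**Theorem 2.** *Send the same soliton (2) through two bars with admissible profiles $\beta$ and $\tilde\beta$. If the signals $T(\cdot,L)$ and $\tilde T(\cdot,L)$ agree on some interval, however short, then $\beta=\tilde\beta$.*

*Proof.* Suppose that the Fourier transform of KdV initial data lies in $e^{-\sigma|k|}L^2$ for some $\sigma>0$. Then the same holds at every later time, possibly with a smaller $\sigma>0$ [16, Theorem 2]. Applying this in each section shows that both signals are real-analytic. They therefore agree everywhere, and $a_n(L)=\tilde a_n(L)$ for all $n$.

*Step 1: bounds.* Let $y=q^3\int_0^X\beta$ and $g=1/\beta$. The sensor is at $Y=\ln a_1(L)$. Let $y_0$ be the point after which $\beta$ first differs from $1$, with $y_0=Y$ if there is none. For $y\le y_0$ the soliton is only translated, so $a_n=(-1)^{n-1}ne^{ny}$.

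Put $\tau=y-y_0$, $\tau_L=Y-y_0$ and $z_n=e^{-ny_0-n^3\tau}a_n$. Since $n^3-j^3-(n-j)^3=3nj(n-j)$, equation (5) becomes

$$\frac{dz_n}{d\tau}=6ng\sum_{j=1}^{n-1}e^{-3nj(n-j)\tau}z_jz_{n-j},\qquad z_n(0)=(-1)^{n-1}n . \tag{10}$$

In particular $z_1\equiv1$. With $G=\sup |g|$, the numbers $m_n=\sup|z_n|$ satisfy

$$m_n\le n+2G\sum_{j=1}^{n-1}m_jm_{n-j}.$$

They are therefore bounded by the Taylor coefficients of the solution of $m=u/(1-u)^2+2Gm^2$ which is analytic and vanishes at $u=0$. Using also $j(n-j)\ge n-1$ in (10), we obtain

$$|z_n(\tau)|\le C^n,\qquad |z_n(\tau)-z_n(s)|\le C^ne^{-3n(n-1)s}\quad(\tau\ge s\geq 0). \tag{11}$$

Here and below $C$ is independent of $n$, and may increase from line to line.

*Step 2: an infinite delamination.* Suppose that $g$ is constant on $[0,\infty)$. We claim that $z_n(\tau)$ tends to

$$\omega_n(g)=(-1)^{n-1}n\prod_{j=1}^{n-1}\Big(1-\frac{2g}{j(j+1)}\Big). \tag{12}$$

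By induction in (10), $z_n(\infty)$ is a polynomial in $g$ of degree at most $n-1$, and it equals $(-1)^{n-1}n$ at $g=0$. It is enough to show that it vanishes when $2g=N(N+1)$ with $1\le N\le n-1$.

For such $g$, consider

$$V_\tau+6VV_x+V_{xxx}=0,\qquad V(x,0)=\tfrac14N(N+1)\operatorname{sech}^2\tfrac x2 .$$

The solution is a pure $N$-soliton [2]. That is, $V=2(\ln F)_{xx}$, where $F$ is a polynomial with constant term $1$ in the quantities $e^{j^3\tau-jx}$, $1\le j\le N$.

Expand $V$ in powers of $e^{-x}$. Comparison with (10) shows that the coefficient of $e^{-nx}$ is $2ge^{n^3\tau}z_n$. It is also a finite combination of terms $\exp(\tau\sum_i j_i^3)$ with $\sum_i j_i=n$ and $j_i\le N$. Since $\sum_i j_i^3\le N^2n<n^3$, we have $z_n\to0$. This proves (12).

*Step 3: the first interface.* Return to an admissible profile with $y_0<Y$, and let $g=g_1$ on $(0,h)$. By admissibility no factor in (12) vanishes at $g_1$, so $|\omega_n(g_1)|/n$ has a positive limit.

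Apply (11) both to the actual profile and to the constant profile $g_1$. For any fixed $h'\in(0,h]$ this gives

$$z_n(\tau)=\omega_n(g_1)+O\big(C^ne^{-3n(n-1)h'}\big)\qquad(h'\le\tau\le\tau_L). \tag{13}$$

It follows that

$$\tau_L=\lim_{n\to\infty}\frac{\ln|a_n(L)|}{n^3}.$$

This formula also holds when $\beta\equiv1$, with $\tau_L=0$. The data therefore determine $y_0$, and hence every $z_n(\tau_L)$. If $\tau_L>0$, then (12) and (13) give

$$2g_1=\lim_{n\to\infty}\Big[n(n+1)+n^2\,\frac{z_{n+1}(\tau_L)}{z_n(\tau_L)}\Big].$$

So the two bars have the same $Y$, $y_0$ and $g_1$.

*Step 4: the other interfaces.* Suppose that $g\ne\tilde g$ as functions of $\tau$. By Step 3 there is $s>0$ such that $g=\tilde g$ on $(0,s)$, while $g-\tilde g=\theta\ne0$ on an interval just after $s$. Then $z_n(s)=\tilde z_n(s)$ for all $n$.

Let $n\ge4$, and integrate (10) from $s$ to $\tau_L$ for both bars. The terms with $2\le j\le n-2$ have $j(n-j)\ge2(n-2)$, so they contribute $O(C^ne^{-6n(n-2)s})$. In the terms $j=1$ and $j=n-1$ we replace $z_{n-1}(\tau)$ and $\tilde z_{n-1}(\tau)$ by $z_{n-1}(s)$. By (11), the resulting error is $O(C^ne^{-6(n-1)^2s})$. Subtracting,

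$$z_n(\tau_L)-\tilde z_n(\tau_L)=12n\,z_{n-1}(s)\int_s^{\tau_L}(g-\tilde g)e^{-3n(n-1)\tau}d\tau+O\big(C^ne^{-6n(n-2)s}\big).$$

By (13), $|z_{n-1}(s)|/(n-1)$ has a positive limit. The first term therefore dominates, and

$$z_n(\tau_L)-\tilde z_n(\tau_L)=\frac{4\theta\,z_{n-1}(s)}{n-1}\,e^{-3n(n-1)s}\,(1+o(1)). \tag{14}$$

This is non-zero for large $n$, which contradicts the equality of the data. Hence $g=\tilde g$. Since $X=q^{-3}\int_0^yg\,dy$, we conclude that $\beta=\tilde\beta$. ∎

The proof also gives a reconstruction. Compare the data with the profile found so far, continued by a constant. The exponent in (14) then locates the next interface, and the prefactor gives the jump across it.

### 3.3 Finite delamination with soft bonding

We begin with similar materials, and put

$$\Delta=\nu q+(\beta_*-1)q^3,\qquad d_1=\frac{\delta}{2q},\qquad d_2=\frac{\gamma}{2q}.$$

By (5), the functions $A=e^{-q^3X}a_1$ and $B=e^{-q^3X}b_1$ satisfy

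$$A'=\chi d_1(B-A),\qquad B'=\Delta B-\chi d_2(B-A),\qquad A(0)=B(0)=1. \tag{15}$$

**Theorem 3.** *Consider model (3) with known material constants.*

*(i) Let $\Delta\ne0$, and suppose that there is one delamination, with $0<X_1<X_2<L$. Then the values $a_1(L)$ and $b_1(L)$ for one wave determine $X_1$ and $X_2$, through the unique zero of the strictly increasing function (16).*

*(ii) Let $(\nu,\beta_*)\ne(0,1)$. Then $a_1(L)$, known for a set of widths with an accumulation point in $(0,\infty)$, determines any finite number of delaminations.*

*Proof.* (i) We may assume that $\Delta>0$. Otherwise we use the pair $e^{-\Delta X}(B,A)$, which satisfies (15) with $-\Delta$ in place of $\Delta$ and with $d_1,d_2$ exchanged. Since

$$(B-A)'=\Delta A+[\Delta-\chi(d_1+d_2)](B-A),$$

we have $B>A\ge1$ for $X>0$.

Let $(A_0,B_0)$ be the solution of (15) with $\chi\equiv1$. Then $B_0-A_0$ is bounded away from zero for $X\geq1$, so $A_0$ increases strictly from $1$ to $\infty$. Let $(A_1,B_1)$ solve the same equations with $\chi\equiv1$ and take the measured values at $X=L$. Both solutions are given by a $2\times2$ matrix exponential.

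Let $J$ be the largest interval ending at $L$ on which $B_1>A_1>1$. For $X\in J$ define

$$\hat X=A_0^{-1}(A_1(X)),\qquad \Phi(X)=\ln\frac{B_1(X)}{B_0(\hat X)}-\Delta\,(X-\hat X). \tag{16}$$

Across a delamination, $A$ is constant and $B$ is multiplied by $e^{\Delta\ell}$. So any delamination consistent with the data has $X_2\in J$, $\hat X_2=X_1$ and $\Phi(X_2)=0$.

When $\chi=1$ we have $(\ln B)'-\Delta=-(d_2/d_1)A'/B$. Therefore

$$\Phi'(X)=\frac{d_2}{d_1}A_1'(X)\Big(\frac1{B_0(\hat X)}-\frac1{B_1(X)}\Big),$$

and $A_1'>0$ on $J$. Both trajectories are graphs over $A$ which solve

$$\frac{dB}{dA}=\frac{\Delta B}{d_1(B-A)}-\frac{d_2}{d_1}$$

in the region $B>A$, so they cannot cross. Since $B_1(X_2)=e^{\Delta\ell}B_0(X_1)>B_0(X_1)$, we have $B_1(X)>B_0(\hat X)$ throughout $J$. Hence $\Phi'>0$, and the zero is unique.

(ii) The value $A(L)$ is analytic in $q\in\mathbb C\setminus\{0\}$, so the data determine it there. Take $q=ik$ with $k\to+\infty$. Then $d_1$, $d_2$ and $\Delta$ are imaginary, $d_{1,2}=O(1/k)$, and $1/\Delta=O(1/k)$.

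Write $\Lambda(X)=\int_0^X\chi$ and $\psi=\Delta X+(d_1-d_2)\Lambda$. Setting $A=e^{-d_1\Lambda}U$ and $B=e^{\Delta X-d_2\Lambda}W$ gives

$$U'=\chi d_1e^{\psi}W,\qquad W'=\chi d_2e^{-\psi}U,\qquad |e^\psi|=1 .$$

Thus $W=1+O(1/k)$ and $W'=O(1/k)$. On each maximal bonded interval $(X_j^-,X_j^+)$ we have $\psi'=\Delta+d_1-d_2$. Integrating the equation for $U$ by parts on these intervals yields

$$A(L)=e^{-d_1\Lambda(L)}\Big[1+\frac{d_1}{\Delta}\Big(\sum_j\big(e^{\Delta X_j^+}-e^{\Delta X_j^-}\big)+O(1/k)\Big)\Big].$$

First, $\Lambda(L)=\lim_{k\to\infty}(1-A(L))/d_1$ is determined. Then, for two bars with equal data, the difference of the two exponential sums tends to zero as $\Delta$ goes to infinity along a half of the imaginary axis. The mean square of an exponential sum is the sum of its squared coefficients. The two sums are therefore identical, and so are the bonded intervals. ∎

A known unbonded launch section, as in [8], only changes the initial value of $B$ in part (i) to a number greater than $1$, and the proof is unchanged.

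We now turn to distinct materials, which is the setting of [9]. Put

$$\lambda=\mu+\frac{3\delta}{4q},\qquad Q(X)=\frac\mu\lambda+\frac{a_2}{2a_1^2}.$$

**Theorem 4.** *In model (4) the total delaminated length is*

$$\ell=L-\frac{2q}{\delta}\Big(q^3L-\ln\frac{a_1(L)}{a_1(0)}\Big). \tag{17}$$

*If there is one delamination, it is $(X_2-\ell,X_2)$, where*

$$X_2=L-\frac1\lambda\ln\frac{Q(L)-Q(0)e^{\lambda(L-\ell)+\mu\ell}}{(1-\mu/\lambda)(e^{\mu\ell}-1)}. \tag{18}$$

*Proof.* By (5),

$$a_1'=\Big(q^3-\frac{\delta\chi}{2q}\Big)a_1,\qquad a_2'=\Big(8q^3-\frac{\delta\chi}{4q}\Big)a_2+12q^3a_1^2 .$$

The first equation gives (17). Together they give $Q'=\lambda Q$ in bonded sections, and $Q'=\mu(Q+1-\mu/\lambda)$ in the delamination. Integrating through the three sections, we find

$$Q(L)=Q(0)e^{\lambda(L-\ell)+\mu\ell}+(1-\mu/\lambda)(e^{\mu\ell}-1)e^{\lambda(L-X_2)},$$

which is (18). ∎

One wave in one layer therefore replaces the computed families of curves in [9], and the answer is always unique.

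### 3.4 Measurement errors and physical scales

Suppose that the signal is known with absolute error at most $\eta$. Fix $M\ge2$ and $h>0$, and take samples at $\xi_0+jh$ for $j=0,\dots,M-1$. By (6), the samples give an invertible Vandermonde system for the numbers $a_n(L)e^{-nq\xi_0}$, $n\le M$, with error $O(\eta+e^{-(M+1)q\xi_0})$.

Choosing $e^{-q\xi_0}=\eta^{1/(M+1)}$ recovers $a_n(L)$ with error $O(\eta^{1-n/(M+1)})$, and likewise $b_n(L)$. Formulae (7), (8), (17) and (18) are smooth in the data when $\ell>0$, and the zero of (16) is simple. In all three models, the end points of a single delamination are therefore recovered with error

$$O\big(\eta^{(M-1)/(M+1)}\big)\quad\text{as }\eta\to0 .$$

The constant depends on $M$, $h$, $q$ and the bar.

This constant can be large. By (9), the ratio $a_2/a_1^2$ grows like $e^{\mu(L-X_2)}$, which suggests choosing the width so that $\mu L$ is of order one. With the PMMA scaling of [8] and $\varepsilon=0.1$, a 600 mm bar has $L\approx23$. Then $\mu L\approx48$ for $\mathrm{FWHM}=5$, whereas $\mu L\approx1.8$ for $\mathrm{FWHM}=15$, a pulse about 40 mm wide. The method is thus suited to broad solitons.

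Theorems 2 and 3(ii) use infinitely many data, and we claim no stability for them.

## 4 Conclusion

We have shown that the leading edge of a transmitted wave determines the delaminations in a layered bar. For one delamination, the computed curves of [8, 9] are replaced by explicit formulae or by one monotone equation. These give both length and position, for any width of the incident wave and for both types of bond.

For perfect bonding, $2N-1$ solitons determine $N$ delaminations in every geometry. One soliton determines any finite number of them, unless the first produces radiation-free fission. For soft bonding between similar materials, a range of widths determines any finite number of delaminations from one layer.

The theorems concern the leading-order models, and they have not been tested numerically or experimentally. Their extension to the full Boussinesq systems remains open, as does Theorem 2 at the excluded values of $\beta$.

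## Appendix: Existence for the soft bonded models

We treat (3); for (4), delete $S$. Write $\|\cdot\|$ for the $L^2$ norm.

The linear part, including the coupling, is a Fourier multiplier which is skew-adjoint for $\|T\|^2+\frac\delta\gamma\|S\|^2$. It generates a unitary group on every $H^s$. The standard energy method [10, 15] then gives a unique local solution in all $H^s$, which continues while its $H^2$ norm is bounded. The weighted $L^2$ norm is conserved.

The function $\hat w=(\hat T-\hat S)/(ik)$ satisfies

$$\hat w_X=\frac{(\delta+\gamma)\chi}{2ik}\,\hat w+\hat F,\qquad F=3T^2-3\alpha S^2+\nu S-T_{\xi\xi}+\beta_*S_{\xi\xi}.$$

Since $w\in L^2$ initially, it remains in $L^2$, and $(\|w\|^2)'=2\int wF$.

Put $\alpha_*=\alpha/\beta_*$ and $P=1+\|T_\xi\|^2+\|S_\xi\|^2$. The KdV energy

$$E_1=\int\big(\tfrac12T_\xi^2+T^3\big)+\frac\delta\gamma\int\big(\tfrac12S_\xi^2+\alpha_*S^3\big)$$

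changes only through the coupling. Because $\int ww_{\xi\xi\xi}=0$, we have $E_1'=\frac32\delta\chi\int(T^2-\alpha_*S^2)w$.

The Gagliardo–Nirenberg inequality gives $\|T^2\|+|\int T^3|\le CP^{1/4}$, and similarly for $S$. Integrating by parts once in the second-derivative terms of $\int wF$, we obtain

$$|E_1'|+\big|(\|w\|^2)'\big|\le C\big(\|w\|P^{1/4}+P^{1/2}\big).$$

For a large constant $C$, the quantity $E_1+\|w\|^2+C$ is comparable to $P+\|w\|^2$. Gronwall's inequality therefore bounds $T$, $S$ and $w$ in $H^1$.

Finally, consider the next KdV invariant,

$$E_2=\int\big(\tfrac12T_{\xi\xi}^2+5TT_\xi^2+\tfrac52T^4\big)+\frac\delta\gamma\int\big(\tfrac12S_{\xi\xi}^2+5\alpha_*SS_\xi^2+\tfrac52\alpha_*^2S^4\big).$$

The quadratic coupling terms in $E_2'$ again cancel, since $\int w_{\xi\xi}w_{\xi\xi\xi}=0$. The remaining terms are controlled by the $H^1$ norms of $T$, $S$ and $w$. The $H^2$ norm is therefore bounded, and the solution extends to $[0,L]$.
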